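\documentclass[10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\nq}[1]{\|#1\|_{L^{\infty}_q}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[A short convergence proof for the ES-BGK scheme]{A short proof of the convergence of a semi-Lagrangian scheme for the ellipsoidal BGK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Russo and Yun obtained a weighted $L^\infty$ error estimate for an implicit semi-Lagrangian discretization of the ellipsoidal BGK model. We give a short proof of this estimate under its stated hypotheses, for every weight $q>5$ and with no restriction on $\Delta x$ or $\Delta t$. One pointwise inequality replaces the discrete moment estimates, and the continuity estimates for the Gaussian reduce to its smoothness on a compact convex set of matrices. The proof also gives second order in the velocity mesh. The constant is uniform in the relaxation parameter $-1/2\le\nu<1$ as long as the collision rate stays bounded.
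\end{abstract}

\maketitle

\section{Introduction}

The BGK model \cite{BGK} replaces the collision integral of the Boltzmann equation by relaxation towards a local Maxwellian. To adjust the Prandtl number, Holway \cite{Holway} let the gas relax towards an anisotropic Gaussian instead. With one periodic space variable and three velocity variables, his ellipsoidal BGK (ES-BGK) model is
\begin{equation}\label{ES}
\partial_tf+v^1\partial_xf=\lambda\big(\mathcal M_\nu(f)-f\big),\qquad f(x,v,0)=f_0(x,v),\qquad (x,v)\in\mathbb T\times\R^3 .
\end{equation}
Here $\mathbb T=\R/\mathbb Z$ and $-1/2\le \nu<1$. The collision rate is $\lambda=A_\nu/\kappa$, where $A_\nu=(1-\nu)^{-1}$ and $\kappa>0$ is the Knudsen number. The Gaussian is
\begin{equation}\label{Gauss}
\mathcal M_\nu(f)=\frac{\rho}{\sqrt{\det(2\pi\mathcal T_\nu)}}\exp\Big(-\frac12(v-U)^\top\mathcal T_\nu^{-1}(v-U)\Big),\qquad
\mathcal T_\nu=\frac{1-\nu}{3}(\tr\Theta)Id+\nu\Theta,
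\end{equation}
with the macroscopic fields
\[
\rho=\int f\,dv,\qquad \rho U=\int vf\,dv,\qquad \rho\Theta=\int(v-U)\otimes(v-U)f\,dv .
\]
The $H$-theorem for this model is due to Andries, Le Tallec, Perlat and Perthame \cite{ALPP}. Weighted $L^\infty$ solutions were constructed in \cite{PP} for $\nu=0$, in \cite{Yun} for $-1/2<\nu<1$, and in \cite{JP} for $\nu=-1/2$.

\subsection{The semi-Lagrangian scheme}
The scheme of Russo and Yun \cite{RY} interpolates linearly at the foot of each characteristic and then takes an implicit relaxation step, which can be written in closed form. Their main result \cite[Theorem 3.2]{RY} is that, for $\Delta v$ small,
\begin{equation}\label{RYest}
\nq{f(T^f)-f^{N_t}}\le C\Big\{(\Delta x)^2+\Delta v+\Delta t+\frac{(\Delta x)^2}{\Delta t}\Big\}.
\end{equation}
It followed an $L^1$ estimate for the BGK model \cite{RSY}. The method was later extended to polyatomic gases \cite{BCRY} and to an Eulerian scheme for the Vlasov--Poisson--BGK model \cite{CPY}.

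\subsection{$L^\infty$ convergence theory}
The proof in \cite{RY} derives three discrete moment inequalities of Perthame--Pulvirenti type, each with its own condition on $\Delta v$. It propagates four families of bounds by induction, and then compares the discrete and continuous macroscopic fields and Gaussians term by term. We keep the idea of propagating a lower and an upper bound together, and shorten the rest in three ways.

First, the weighted bound for the Gaussian follows by integrating the single inequality \eqref{key}, against either Lebesgue measure or the lattice measure. For Lebesgue measure the bound is known. It is due to Perthame and Pulvirenti \cite{PP} for $\nu=0$ and to Yun \cite{Yun} for $-1/2<\nu<1$. Jeong and Park \cite{JP} recently proved it for $\nu=-1/2$ from four anisotropic moment estimates. Like them, we normalize by $\Theta$ and use $\det\mathcal T_\nu\ge\det\Theta$, an inequality that goes back to \cite{ALPP}.

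Secondly, we collect all moments of order at most two in one $4\times4$ matrix. For the exact and the discrete solution alike, this matrix stays in a fixed compact convex set on which the Gaussian is smooth. No macroscopic field has to be estimated separately.

Thirdly, we compare the scheme with the sequence obtained by feeding it the exact Gaussian. (Auxiliary solutions of this kind are a familiar device; see \cite{Strang}.) The time error becomes the error of a Riemann sum, which is immediate if $f_0\in W^{1,\infty}_{q+1}$. That extra weight is used in the proof of \cite[Lemma 6.3]{RY}, although it is not among the hypotheses there, and it is assumed in \cite{BCRY}. To obtain the theorem as stated, we remove it by a short Fourier argument.

We use no lemma from these papers. One qualification concerns the assertion in \cite{RY} that $C$ is uniformly bounded in $\nu$. We prove this for bounded collision rate, hence on every interval $[-1/2,\nu_0]$ with $\nu_0<1$ when $\kappa$ is fixed. We do not prove it as $\nu\uparrow1$ with $\kappa$ fixed, and the argument of \cite{RY} does not give this either; see Remark \ref{rem}.

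\subsection{Notation}
\begin{itemize}
\item We write $v=(v^1,v^2,v^3)$, $\jb v=(1+|v|^2)^{1/2}$, $B=[-1,1]^3$ and $h=\Delta t$. The final time is $T^f$.
\item $\nq g=\sup\jb v^q|g|$. The supremum runs over the grid if $g$ involves a grid function. The weight $(1+|v|)^q$ of \cite{RY} gives an equivalent norm.
\item $\|g\|_{W^{2,\infty}_q}$ is the sum of the $L^\infty_q$ norms of all $(x,v)$-derivatives of order at most two. Functions for which it is finite are $C^1$ with Lipschitz gradient.
\item $S_tg(x,v)=g(x-v^1t,v)$. This is an isometry of $L^\infty_q$, and it is bounded on $W^{2,\infty}_q$ uniformly for $0\le t\le T^f$.
\item Symmetric matrices are ordered as quadratic forms, and $|\cdot|$ is their Frobenius norm.
\item $C$ depends only on $q$, $T^f$, $\|f_0\|_{W^{2,\infty}_q}$ and the numbers $c_0,\Lambda$ in \eqref{H} below.
\end{itemize}

Sections 2 and 3 state the scheme and the results. Section 4 collects the properties of the Gaussian, from which Section 5 deduces stability. Section 6 treats the time discretization, Section 7 compares the two Gaussians, and Section 8 concludes.

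\section{Description of the numerical scheme}

\subsection{The moment matrix}
For $0<\varepsilon\le1$ let $\mu_\varepsilon=\varepsilon^3\sum_{j\in\mathbb Z^3}\delta_{\varepsilon j}$, and let $\mu_0$ be Lebesgue measure. Set
\[
\Phi(v)=(1,v)\otimes(1,v),\qquad Q_\varepsilon[g]=\int\Phi g\,d\mu_\varepsilon .
\]
Note that $|\Phi(v)|=\jb v^2$. Every positive definite $4\times4$ matrix can be written uniquely as
\[
Q=\rho\begin{pmatrix}1&U^\top\\U&U\otimes U+\Theta\end{pmatrix},\qquad\rho>0,\quad\Theta>0.
\]
For $Q=Q_\varepsilon[g]$, these are the density, velocity and stress tensor of $g$ computed with $\mu_\varepsilon$. We denote by $G_\nu(Q)$ the function of $v$ given by \eqref{Gauss}. Thus $\mathcal M_\nu(f)=G_\nu(Q_0[f])$, and $G_\nu(cQ)=cG_\nu(Q)$ for $c>0$.

\subsection{The scheme}
The nodes are $t_n=nh$ with $N_th=T^f$, $x_i=i\Delta x\in\mathbb T$ with $N_x\Delta x=1$, and $v_j=j\Delta v$ with $j\in\mathbb Z^3$. The scheme of \cite{RY} is $f^0_{i,j}=f_0(x_i,v_j)$ and
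\begin{equation}\label{scheme}
f^{n+1}_{i,j}=\eta\,\widetilde f^n_{i,j}+(1-\eta)\,G_{\tilde\nu}(\widetilde Q^n_i)(v_j),\qquad
\eta=\frac1{1+\lambda h},\qquad\tilde\nu=\frac{\kappa\nu}{\kappa+h}.
\end{equation}
For $n\ge1$, $\widetilde f^n_{i,j}$ is the value at $x_i-v_j^1h$ of the piecewise linear interpolant of $(f^n_{k,j})_k$, and $\widetilde Q^n_i=Q_{\Delta v}[\widetilde f^n_{i,\cdot}]$. As in \cite{RY}, the first step uses exact values:
\[
\widetilde f^0_{i,j}=S_hf_0(x_i,v_j),\qquad\widetilde Q^0_i=Q_0[S_hf_0(x_i,\cdot)].
\]
Observe that $\tilde\nu\in[-1/2,1]$ and
\begin{equation}\label{eta}
e^{-\lambda h}\le\eta\le1,\qquad 1-\eta=\lambda h\eta\le\lambda h,\qquad|\tilde\nu-\nu|\le h/\kappa\le\tfrac32\lambda h .
\end{equation}

\section{Main results}

We assume throughout that, for some $c_0,\Lambda>0$,
\begin{equation}\label{H}
q>5,\qquad\|f_0\|_{W^{2,\infty}_q}<\infty,\qquad f_0\ge c_0\mathbf 1_B(v),\qquad-\tfrac12\le\nu<1,\qquad\lambda\le\Lambda .
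\end{equation}
The hypotheses of \cite{RY} are the first two conditions, $f_0\ge C_1e^{-C_2|v|^\alpha}$ and $-1/2<\nu<1$. They imply \eqref{H} with $\Lambda=A_\nu/\kappa$. Define
\begin{gather*}
I_q=2^{q-2}\int_{\R^3}\jb z^{2-q}dz,\qquad
C_*=\frac{2\cdot8^{q/2-1}I_q}{(2\pi)^{3/2}}\,\sup_{r\ge0}\,(1+r)^qe^{-r^2/2},\qquad K_0=\nq{f_0},\\
a=\tfrac16c_0e^{-\Lambda T^f},\qquad b=I_qK_0e^{C_*\Lambda T^f},\qquad
\mathcal K=\{Q:\ a\,Id\le Q\le b\,Id\},\qquad r_{\Delta v}=\sqrt{a/b}.
\end{gather*}
Since $c_0\le K_0$ and $I_q\ge1$, we have $r_{\Delta v}<1$.

By a solution of \eqref{ES} we mean a nonnegative continuous function on $\mathbb T\times\R^3\times[0,T^f]$, bounded in $L^\infty_q$ and with $Q_0[f]>0$, such that
\begin{equation}\label{mild}
f(t)=e^{-\lambda t}S_tf_0+\lambda\int_0^te^{-\lambda(t-s)}S_{t-s}\mathcal M_\nu(f(s))\,ds .
\end{equation}
The smooth solution considered in \cite{RY} is of this kind. The following existence statement is essentially known \cite{PP,Yun,JP}. We include its proof in Section 5 in order to track the constants.

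\begin{theorem}\label{exist}
Under \eqref{H}, problem \eqref{ES} has a unique solution $f$. The matrix $Q(x,t)=Q_0[f(x,\cdot,t)]$ lies in $\mathcal K$, and $M(t)=\mathcal M_\nu(f(t))$ satisfies, for every $m\ge0$,
\begin{equation}\label{Mreg}
\sup_{0\le t\le T^f}\|M(t)\|_{W^{2,\infty}_m}\le C_m ,
\end{equation}
where $C_m$ depends only on $m$ and on the same quantities as $C$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume \eqref{H} and $\Delta v\le r_{\Delta v}$. Then for all $\Delta x$ and $\Delta t$ the scheme \eqref{scheme} is well defined, and
\[
\max_{0\le n\le N_t}\nq{f(t_n)-f^n}\le C\Big\{(\Delta v)^2+\Delta t+\frac{(\Delta x)^2}{\Delta t}\Big\}.
\]
In particular, \eqref{RYest} holds. Both $C$ and $r_{\Delta v}$ depend on $\nu$ and $\kappa$ only through $\Lambda$.
\end{theorem}

\begin{remark}\label{rem}
(1) For fixed $\kappa$, the constants are uniform on $-1/2\le\nu\le\nu_0$ for each $\nu_0<1$. This includes $\nu=0$ and the physical value $\nu=-1/2$, at which the tensor comparison \cite[Lemma 4.3]{RY} is no longer uniform in $\Delta t$.

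(2) If $\nu\uparrow1$ with $\kappa$ fixed, then $\lambda\to\infty$, just as in the limit $\kappa\to0$ which \cite{RY} excludes. Theorem \ref{main} claims no uniformity in this limit. The proof in \cite{RY} does not provide it either, since its constants contain $e^{A_\nu T^f/\kappa}$ (see Definition 5.2 and Lemma 7.3 there). Such uniformity would be a strong statement about \eqref{ES} itself. For $N_t=1$, Lemma \ref{bound} gives $\nq{f^1}\le(1+C_*)K_0$. Refining the grids would then bound $\nq{f(T^f)}$, for arbitrarily large data, uniformly as the collision rate tends to infinity.
\end{remark}

\section{Technical lemmas}

\begin{lemma}\label{elem}
Let $0\le\varepsilon\le1$, $-1/2\le\sigma\le1$, $U\in\R^3$ and $\Theta>0$.
\begin{enumerate}
\item If $\Theta\ge\varepsilon^2Id$ and $z(v)=\Theta^{-1/2}(v-U)$, then $\int\jb z^{2-q}d\mu_\varepsilon\le I_q\sqrt{\det\Theta}$. In particular, $|Q_\varepsilon[g]|\le I_q\nq g$.
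\item $Q_\varepsilon[\mathbf 1_B]\ge\frac16Id$.
\item $0<\mathcal T_\sigma\le(\tr\Theta)Id$ and $\det\mathcal T_\sigma\ge\det\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $\varepsilon=0$, change variables. For $\varepsilon>0$ and $v$ in the cube of side $\varepsilon$ centered at $\varepsilon j$, we have $|z(v)-z(\varepsilon j)|\le1$, so $\jb{z(v)}\le2\jb{z(\varepsilon j)}$. The sum is therefore at most $2^{q-2}$ times the integral. For the last claim take $U=0$ and $\Theta=Id$.

(2) The matrix is diagonal by symmetry. For $\varepsilon=0$ its entries are $8$ and $8/3$. For $\varepsilon>0$ they are $(2m+1)^3\varepsilon^3$ and $\frac13m(m+1)(2m+1)^3\varepsilon^5$, where $m=\lfloor1/\varepsilon\rfloor$. Now use $m\varepsilon\ge1/2$ and $(m+1)\varepsilon\ge1$.

(3) If $\theta_1,\theta_2,\theta_3$ are the eigenvalues of $\Theta$, those of $\mathcal T_\sigma$ are the convex combinations
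\[
\tau_1=\tfrac{1+2\sigma}3\theta_1+\tfrac{1-\sigma}3\theta_2+\tfrac{1-\sigma}3\theta_3
\]
and its cyclic permutations. Apply the weighted arithmetic-geometric mean inequality to each $\tau_k$ and multiply.
\end{proof}

The next lemma is the source of all the stability bounds.

\begin{lemma}\label{bound}
Let $0\le\varepsilon\le1$ and $0\le g\le K\jb v^{-q}$ on the support of $\mu_\varepsilon$. Suppose that $Q=Q_\varepsilon[g]$ is positive definite and that its stress tensor satisfies $\Theta\ge\varepsilon^2Id$. Then
\[
\nq{G_\sigma(Q)}\le C_*K\qquad\text{for all }-\tfrac12\le\sigma\le1 .
\]
\end{lemma}

\begin{proof}
Put $L^2=1+|U|^2+\tr\Theta$, $z=\Theta^{-1/2}(v-U)$ and $W=L^2\jb z^2/8$. By the definition of $U$ and $\Theta$,
\[
\int\jb v^2g\,d\mu_\varepsilon=\rho L^2,\qquad\int Wg\,d\mu_\varepsilon=\frac{L^2}8\cdot4\rho=\frac{\rho L^2}2 .
\]
At each point, either $\jb v^2\le W$, or $\jb v^2g\le K\jb v^{2-q}\le KW^{1-q/2}$. Hence
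\begin{equation}\label{key}
\jb v^2g\le Wg+KW^{1-q/2}.
\end{equation}
Integrating and using Lemma \ref{elem}(1), we get
\[
\rho L^q\le2\cdot8^{q/2-1}I_qK\sqrt{\det\Theta}.
\]
Now let $r=|\mathcal T_\sigma^{-1/2}(v-U)|$. Lemma \ref{elem}(3) gives $\jb v\le\jb U+|v-U|\le L(1+r)$, and then
\[
\jb v^qG_\sigma(Q)(v)\le\frac{\rho L^q}{(2\pi)^{3/2}\sqrt{\det\Theta}}(1+r)^qe^{-r^2/2}\le C_*K.\qedhere
\]
\end{proof}

\begin{lemma}\label{smooth}
Let $Q$ range over a compact set of positive definite matrices, and $\sigma$ over $[-1/2,1]$. Then $G_\sigma(Q)(v)$ and each of its derivatives in $(\sigma,Q,v)$ are $O(\jb v^{-m})$ for every $m$, uniformly in $(\sigma,Q)$. In particular, for $Q,Q'\in\mathcal K$ and $\sigma,\sigma'\in[-1/2,1]$,
\begin{equation}\label{Lip}
\nq{G_\sigma(Q)-G_{\sigma'}(Q')}\le C\big(|Q-Q'|+|\sigma-\sigma'|\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{elem}(3), $\rho$, $U$, $\mathcal T_\sigma$ and $\mathcal T_\sigma^{-1}$ are smooth functions of $(\sigma,Q)$ near the compact set in question. Each derivative of $G_\sigma(Q)(v)$ is therefore a polynomial in $v$ with bounded coefficients, times the exponential in \eqref{Gauss}. The latter is $O(e^{-c|v|^2})$ with a uniform $c>0$. Since $\mathcal K$ is convex, \eqref{Lip} follows from the mean value theorem.
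\end{proof}

\section{Stability of the discrete and continuous solutions}

\begin{definition}
A function or grid function $g$ satisfies $E(t)$ if, wherever it is defined,
\[
c_0e^{-\lambda t}\mathbf 1_B(v)\le g\le K_0e^{C_*\lambda t}\jb v^{-q}.
\]
\end{definition}

\begin{lemma}\label{inv}
Let $0\le t\le T^f$ and $0\le\varepsilon\le r_{\Delta v}$. If $g$ satisfies $E(t)$ on the support of $\mu_\varepsilon$, then $Q_\varepsilon[g]\in\mathcal K$ and
\[
0\le G_\sigma(Q_\varepsilon[g])\le C_*K_0e^{C_*\lambda t}\jb v^{-q}\qquad\text{for }-\tfrac12\le\sigma\le1.
\]
\end{lemma}

\begin{proof}
Lemma \ref{elem}(1),(2) give $Q=Q_\varepsilon[g]\in\mathcal K$, and so $\rho\le b$. For $\xi\in\R^3$ and $\zeta=(-\xi\cdot U,\xi)$ we have $\rho\,\xi^\top\Theta\xi=\zeta^\top Q\zeta\ge a|\xi|^2$. Thus $\Theta\ge(a/b)Id\ge\varepsilon^2Id$, and Lemma \ref{bound} applies.
\end{proof}

\begin{proposition}\label{stab}
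If $\Delta v\le r_{\Delta v}$, then for $0\le n\le N_t$ the solution $f^n$ is well defined and satisfies $E(t_n)$, and $\widetilde Q^n_i\in\mathcal K$.
\end{proposition}

\begin{proof}
The functions $f_0$ and $S_hf_0$ satisfy $E(0)$. If $n\ge1$ and $f^n$ satisfies $E(t_n)$, so does $\widetilde f^n$, because it is a convex combination of values of $f^n$ at the same velocity. We may thus apply Lemma \ref{inv}, with $\varepsilon=0$ for $n=0$ and $\varepsilon=\Delta v$ otherwise. It gives $\widetilde Q^n_i\in\mathcal K$ and, by \eqref{eta},
\[
e^{-\lambda h}\widetilde f^n_{i,j}\le f^{n+1}_{i,j}\le(1+C_*\lambda h)K_0e^{C_*\lambda t_n}\jb{v_j}^{-q}.
\]
So $f^{n+1}$ satisfies $E(t_{n+1})$.
\end{proof}

\subsection{Proof of Theorem \ref{exist}}
Let $X$ be the set of continuous $f$ such that $f(t)$ satisfies $E(t)$ for $0\le t\le T^f$. Let $\Psi f$ be the right side of \eqref{mild}. Lemma \ref{inv} with $\varepsilon=0$ shows that $\Psi X\subset X$. By \eqref{Lip}, for $f,g\in X$,
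\[
\nq{\Psi f(t)-\Psi g(t)}\le C\int_0^t\nq{f(s)-g(s)}ds .
\]
Hence the Picard iterates of $e^{-\lambda t}S_tf_0\in X$ converge to the unique fixed point in $X$. Every solution lies in $X$: the lower bound is clear from \eqref{mild}, and the upper bound follows from Lemma \ref{bound} and Gronwall's inequality.

Since $\partial_x$ commutes with $S_t$, Lemma \ref{smooth} and the chain rule give, for each iterate $g$,
\begin{align*}
\nq{\partial_x\Psi g(t)}&\le C+C\int_0^t\nq{\partial_xg}\,ds,\\
\nq{\partial_x^2\Psi g(t)}&\le C+C\int_0^t\big(\nq{\partial_x^2g}+\nq{\partial_xg}^2\big)\,ds .
\end{align*}
By induction, the first derivatives of all iterates, and then their second derivatives, are bounded by $Ce^{Ct}$. These bounds pass to the limit. Thus $|\partial_xQ|+|\partial_x^2Q|\le C$, and Lemma \ref{smooth} yields \eqref{Mreg}.\qed

\section{Consistent form}

We insert the exact Gaussian into the scheme and keep $x$ and $v$ continuous:
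\begin{equation}\label{gdef}
g^0=f_0,\qquad g^{n+1}=\eta S_hg^n+(1-\eta)M(t_{n+1}).
\end{equation}

\begin{proposition}\label{cons}
For $0\le n\le N_t$,
\[
\|g^n\|_{W^{2,\infty}_q}+\|S_hg^n\|_{W^{2,\infty}_q}\le C,\qquad\nq{g^n-f(t_n)}\le Ch .
\]
For $0\le n<N_t$, also $\nq{S_hg^n-f(t_{n+1})}\le Ch$.
\end{proposition}

The proof rests on the error of the right endpoint rule. If $u$ is Lipschitz, integration by parts on each step gives
\begin{equation}\label{Riem}
R_n(u):=h\sum_{k=1}^nu(t_k)-\int_0^{t_n}u\,ds=h\int\psi\,u'\,ds,\qquad
\psi(s)=\Big(\frac sh-\Big\lfloor\frac sh\Big\rfloor\Big)\mathbf 1_{[0,t_n]}(s).
\end{equation}
For $q\le6$, the second moments of $f$ need not be Lipschitz in time. The next lemma is needed only for this reason.

We use two standard facts. For $0<\beta<1$ and an interval $J$, let
\[
\|u\|_{H^\beta(J)}^2=\int_J|u|^2ds+\iint_{J\times J}\frac{|u(s)-u(s')|^2}{|s-s'|^{1+2\beta}}\,ds\,ds'.
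\]
For $J=\R$ this norm is equivalent to $\|\jb\omega^\beta\widehat u\|_{L^2}$. For bounded $J$, every $u\in H^\beta(J)$ has an extension with $\|u\|_{H^\beta(\R)}\le C_{J,\beta}\|u\|_{H^\beta(J)}$. See \cite[Proposition 3.4, Theorem 5.4]{DPV}.

\begin{lemma}\label{quad}
Let $0<\delta\le1/2$ and $A\ge1$. Let $F\in C^2(\R^d)$ satisfy $|\nabla F|,|\nabla^2F|\le1$. Suppose that $\ell:[0,T^f]\to\R^d$ is Lipschitz with constant $A$, and that $y:\R\to\R^d$ has the form
\[
y(s)=\int_\R\gamma(\omega)e^{\ii\omega s}d\omega,\qquad|\gamma(\omega)|\le A\jb\omega^{-1-\delta}.
\]
Then $|R_n(F(\ell+y))|\le CA^2h$ for $n\le N_t$, where $C$ depends only on $\delta$, $d$ and $T^f$.
\end{lemma}

\begin{proof}
Symmetric truncations of $\gamma$ approximate $y$ uniformly by real functions, so we may assume that $\gamma$ has compact support. Put $P=\nabla F(\ell+y)$. By \eqref{Riem}, $R_n=h\int\psi P\cdot(\ell'+y')\,ds$, and the term with $\ell'$ is at most $T^fAh$.

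Let $p'=2/\delta$, and let $p>1$ be its conjugate exponent. For any extension of $P$ to $\R$ with $\widehat P\in L^1$, Parseval's identity and the inequalities of H\"older and Young give
\begin{equation}\label{three}
\Big|\int\psi P\cdot y'\,ds\Big|\le C\,\|\widehat\psi\|_{L^p}\,\|\widehat P\|_{L^1}\,\|\widehat{y'}\|_{L^{p'}}.
\end{equation}
We bound the three factors.

$\bullet$ We have $\widehat\psi(\omega)=D(\omega)\int_0^1se^{-\ii h\omega s}ds$, where $D(\omega)=h\sum_{k=0}^{n-1}e^{-\ii kh\omega}$. The integral is $O(\jb{h\omega}^{-1})$. The function $D$ has period $2\pi/h$, and $|D(\omega)|\le\min\{T^f,\pi/|\omega|\}$ for $|\omega|\le\pi/h$. Summing over the periods,
\[
\|\widehat\psi\|_{L^p}^p\le C\sum_{m\in\mathbb Z}\jb m^{-p}\int_\R\min\{T^f,\pi/|\omega|\}^p\,d\omega\le C.
\]

$\bullet$ Take $\beta=(1+\delta)/2$. The bound on $\gamma$ gives $\|y\|_{H^\beta(\R)}\le CA$. Moreover, $|P|\le1$ and
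\[
|P(s)-P(s')|\le A|s-s'|+|y(s)-y(s')|.
\]
So $P$ has an extension from $(0,T^f)$ with $\|P\|_{H^\beta(\R)}\le CA$. As $\beta>1/2$, the Cauchy--Schwarz inequality gives $\|\widehat P\|_{L^1}\le CA$.

$\bullet$ Since $|\widehat{y'}|\le CA\jb\omega^{-\delta}$ and $\delta p'=2$, we have $\|\widehat{y'}\|_{L^{p'}}\le CA$.

Inserting these bounds into \eqref{three} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cons}]
Solving \eqref{gdef}, we find
\begin{equation}\label{gsum}
g^n=\eta^nS_{t_n}f_0+\lambda h\sum_{k=1}^n\eta^{n-k+1}S_{t_n-t_k}M(t_k).
\end{equation}
With \eqref{Mreg}, this proves the first estimate. The third follows from the first two, because $S_hg^n-g^{n+1}=(1-\eta)(S_hg^n-M(t_{n+1}))$ is $O(h)$ in $L^\infty_q$. It remains to prove the second.

Fix $(x,v)$ and $n$, and put
\[
\xi=x-v^1t_n,\qquad Y(s)=e^{\lambda s}Q(\xi+v^1s,s),\qquad u(s)=G_\nu(Y(s))(v)=e^{\lambda s}M(\xi+v^1s,v,s).
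\]
From $|\eta-e^{-\lambda h}|\le(\lambda h)^2$ we get $|\eta^k-e^{-\lambda t_k}|+|\eta^{k+1}-e^{-\lambda t_k}|\le Ch$ for $k\le N_t$. Subtracting \eqref{mild} from \eqref{gsum} therefore gives
\begin{equation}\label{red}
|g^n(x,v)-f(x,v,t_n)|\le Ch\jb v^{-q}+\lambda|R_n(u)| .
\end{equation}

We check that Lemma \ref{quad} applies to $u$. Taking moments in \eqref{mild},
\begin{equation}\label{Y}
\begin{split}
Y(s)&=\int\Phi(w)f_0\big(\xi+(v^1-w^1)s,w\big)\,dw\\
&\quad+\lambda\int_0^se^{\lambda\tau}\int\Phi(w)M\big(\xi+v^1s-w^1(s-\tau),w,\tau\big)\,dw\,d\tau .
\end{split}
\end{equation}
By \eqref{Mreg}, the second term is Lipschitz in $s$ with constant $C\jb v$. In the first term, we expand $f_0$ in a Fourier series in $x$ and integrate over $(w^2,w^3)$. With $\delta=\min\{q-5,1/2\}$, that term becomes
\[
\sum_{k\in\mathbb Z}\int_\R\varphi_k(w^1)\,e^{2\pi\ii k(\xi+(v^1-w^1)s)}\,dw^1,\qquad
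|\varphi_k(w^1)|\le\frac{C\jb{w^1}^{4-q}}{\jb k^2}\le\frac{C\jb{w^1}^{-1-\delta}}{\jb k^2}.
\]
The mode $k=0$ is constant in $s$. Together with the second term of \eqref{Y}, it forms $\ell$. For $k\ne0$ we substitute $\omega=2\pi k(v^1-w^1)$, for which $\jb\omega\le C|k|\jb v\jb{w^1}$. These modes then sum to $y(s)=\int\gamma(\omega)e^{\ii\omega s}d\omega$, where
\[
|\gamma(\omega)|\le C\sum_{k\ne0}\frac1{|k|^3}\Big(\frac{|k|\jb v}{\jb\omega}\Big)^{1+\delta}\le C\jb v^2\jb\omega^{-1-\delta}.
\]
Thus $Y=\ell+y$ with $A=C\jb v^2$.

Finally, $a\,Id\le Y\le e^{\Lambda T^f}b\,Id$. Fix a smooth cutoff $\chi$ that equals $1$ on this set of matrices and has compact support in the positive definite cone. By Lemma \ref{smooth}, the function $F=C^{-1}\jb v^{q+4}\chi(\cdot)G_\nu(\cdot)(v)$ is admissible in Lemma \ref{quad} for $C$ large. Hence $|R_n(u)|\le C\jb v^{-q-4}A^2h\le Ch\jb v^{-q}$, and \eqref{red} completes the proof.
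\end{proof}

\begin{remark}
If $q>6$, or if $\partial_xf_0\in L^\infty_{q+1}$ as in \cite{BCRY}, the first term of \eqref{Y} is also Lipschitz with constant $C\jb v$. Then \eqref{Riem} and Lemma \ref{smooth} bound $R_n(u)$ directly, and Lemma \ref{quad} and the Fourier expansion can be skipped.
\end{remark}

\section{Estimate of $G_{\tilde\nu}(\widetilde Q^n)-M(t_{n+1})$}

Set $e_n=\nq{f^n-g^n}$ and $\widetilde e_n=\nq{\widetilde f^n-S_hg^n}$, so that $e_0=\widetilde e_0=0$.

\begin{lemma}\label{comp}
If $\Delta v\le r_{\Delta v}$ and $0\le n<N_t$, then
\[
\widetilde e_n\le e_n+C(\Delta x)^2,\qquad
\nq{G_{\tilde\nu}(\widetilde Q^n)-M(t_{n+1})}\le C\big\{\widetilde e_n+(\Delta v)^2+h\big\}.
\]
\end{lemma}

\begin{proof}
Linear interpolation does not increase the $L^\infty_q$ norm, and its error on $g^n$ is at most $(\Delta x)^2\nq{\partial_x^2g^n}$. By Proposition \ref{cons}, this gives the first estimate.

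Let $g=S_hg^n(x_i,\cdot)$. Proposition \ref{cons} gives $|\nabla_v^2(\Phi g)|\le C\jb v^{2-q}$. The midpoint rule on the cube of side $\Delta v$ centered at $v_j$ thus has error at most $C(\Delta v)^5\jb{v_j}^{2-q}$. Summing over $j$ with Lemma \ref{elem}(1), we get $|Q_{\Delta v}[g]-Q_0[g]|\le C(\Delta v)^2$. Hence, for $n\ge1$,
\begin{align*}
|\widetilde Q^n_i-Q(x_i,t_{n+1})|
&\le\big|Q_{\Delta v}[\widetilde f^n_{i,\cdot}-g]\big|+\big|Q_{\Delta v}[g]-Q_0[g]\big|+\big|Q_0[g-f(x_i,\cdot,t_{n+1})]\big|\\
&\le C\big\{\widetilde e_n+(\Delta v)^2+h\big\},
\end{align*}
where the last term was bounded by Proposition \ref{cons}. For $n=0$ we have $\widetilde Q^0_i=Q_0[g]$, and only that last term appears. Both matrices lie in $\mathcal K$, by Proposition \ref{stab} and Theorem \ref{exist}. The second estimate now follows from \eqref{Lip} and \eqref{eta}.
\end{proof}

\section{Proof of Theorem \ref{main}}

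The scheme is well defined by Proposition \ref{stab}. Subtract \eqref{gdef} from \eqref{scheme}. By \eqref{eta}, Lemma \ref{comp} and $h\le T^f$,
\[
e_{n+1}\le\widetilde e_n+Ch\big\{\widetilde e_n+(\Delta v)^2+h\big\}
\le(1+Ch)e_n+Ch\Big\{(\Delta v)^2+h+\frac{(\Delta x)^2}h\Big\}.
\]
Since $e_0=0$ and $nh\le T^f$, iteration gives
\[
e_n\le CT^fe^{CT^f}\Big\{(\Delta v)^2+h+\frac{(\Delta x)^2}h\Big\}.
\]
Adding the bound $\nq{g^n-f(t_n)}\le Ch$ of Proposition \ref{cons} proves the stated estimate. As $\Delta v<1$, it implies \eqref{RYest}.\qed

\end{document}
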